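\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal H^s}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz equivalence of Cantor sets]{Lipschitz equivalence of self-conformal and quasi-self-similar Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, 28A75}
\keywords{Bilipschitz maps, self-conformal sets, quasi-self-similar sets}

\begin{document}
\begin{abstract}
Two self-conformal sets of equal dimension which have Lipschitz equivalent subsets of positive measure are Lipschitz equivalent as soon as one of them is uniformly disconnected, and always when the dimension is less than one. We derive this from a Schr\"oder--Bernstein theorem for bilipschitz embeddings of quasi-self-similar Cantor sets.
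\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $F$ be self-conformal sets of Hausdorff dimension $s$, and let $h$ be a bilipschitz map from a subset of $E$ of positive $s$-dimensional Hausdorff measure into $F$. Llorente and Mattila \cite{LM} asked whether there must then be a bilipschitz map of $E$ onto $F$. They obtained one when both sets satisfy the strong separation condition and one of them is generated by two maps. We show that the answer is always yes if $s<1$, whatever the number of maps and with no hypothesis on the overlaps. For arbitrary $s$ it is enough that one of the two sets be totally disconnected and satisfy the open set condition, or only the weak separation condition. Moreover, the map onto $F$ can be chosen to agree with $h$ outside a set of arbitrarily small measure. This is Theorem \ref{main}. The same conclusion holds, without any iterated function system, for all totally disconnected quasi-self-similar metric spaces (Theorem \ref{lusin}). The central step is Theorem \ref{sb}: two such spaces are Lipschitz equivalent if each has a bilipschitz embedding into the other. We also extend the other theorem of \cite{LM}, which gives a map of $E$ into $F$ when both sets satisfy the open set condition: weak separation for $F$ alone suffices (Theorem \ref{into}).

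Equal dimension does not by itself imply Lipschitz equivalence, see \cite{CP} and \cite{FM}. The closest earlier result besides \cite{LM} is that of Deng, Wen, Xiong and Xi \cite{DWXX}. They proved that two self-similar sets of equal dimension with strong separation are Lipschitz equivalent if one embeds into the other. Together with \cite{LM} this answers the question for such sets. Xi and Xiong \cite{XX2} classified the totally disconnected self-similar sets which satisfy the open set condition and have commensurable ratios. These works use the exact scaling of similarities, which is not available here. Ruan and Xiao \cite{RX} and G\'asp\'ar \cite{G} studied Lipschitz surjections in place of embeddings. By \cite{G} these may exist in both directions between inequivalent self-similar Cantor sets, so Theorem \ref{sb} has no analogue for them.

Our method is to fill the holes in the image of an embedding by shifting pieces along infinite chains, as in the Schr\"oder--Bernstein theorem of set theory. The shifted pieces have to be embedded afresh, which creates new holes, and the difficulty is to keep the errors in scale from accumulating. We arrange that an embedding in one direction makes errors only upwards, and an embedding in the other direction only downwards. Alternating between the two keeps the scale bounded.

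\section{Preliminaries}

In every metric space we write $|x-y|$ for the distance, $d(A)$ for the diameter and $B(x,r)$ for the closed ball. Balls in a subset of $\R^n$ are relative to that subset unless they are called Euclidean. A ball is always considered together with its radius. We call $\varphi$ an \emph{$(L,\rho)$-map} if
$$\rho|x-y|/L\leq|\varphi(x)-\varphi(y)|\leq L\rho|x-y|\quad\text{for all }x,y.$$
An \emph{embedding} is a bilipschitz map, not necessarily onto. Two spaces are \emph{Lipschitz equivalent} if there is a bilipschitz bijection between them.

Throughout, $X$ and $Y$ are compact metric spaces with more than one point, scaled to have diameter $1$. Each of the following conditions is required for all $x\in X$ and $0<r\leq1$, with constants $L\geq1$ and $0<\kappa<1$ independent of $x$ and $r$.
\begin{itemize}
\item[(Q1)] There is an $(L,r)$-map of $X$ into $B(x,r)$.
\item[(Q2)] There is an $(L,1/r)$-map of $B(x,r)$ into $X$.
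\item[(Q2$'$)] There is an $(L,1/r)$-map of some ball $B(x',\kappa r)\subset B(x,r)$ into $X$.
\end{itemize}
We say that $X$ is \emph{quasi-self-similar} if (Q1) and (Q2) hold; conditions of this kind were studied in \cite{Mc} and \cite{Fa}. Clearly (Q2) implies (Q2$'$), and all three conditions are preserved, with other constants, by Lipschitz equivalence.

Suppose that $X$ satisfies (Q1) and has Hausdorff dimension $s$. Then $X$ has no isolated points, $s>0$, and $\Hs(X)<\infty$, see \cite{Fa}. (If $r<1/L$ and $X$ contains $m$ disjoint balls of radius $r$, iterating the maps into these balls gives a subset of dimension at least $\log m/\log(L/r)$. Hence $m\leq(L/r)^s$.) For $0<r\leq1$, conditions (Q1) and (Q2) give, respectively,
\begin{equation}\label{reg}
\Hs(B(x,r))\geq(r/L)^s\Hs(X),\qquad \Hs(B(x,r))\leq(Lr)^s\Hs(X).
\end{equation}
If $\Hs(X)<\infty$ and $A\subset X$ is closed, then $\Hs$ almost every $x\in A$ is a \emph{density point} of $A$, that is, $\Hs(B(x,r)\setminus A)=o(r^s)$ as $r\to0$; see \cite[2.10.19]{Fe}.

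A \emph{$t$-chain} is a finite sequence whose consecutive points are at distance at most $t$. The space $X$ is \emph{uniformly disconnected} if $|x-y|/t$ is bounded over all $t>0$ and all $x,y$ joined by a $t$-chain in $X$. If this fails, then by truncating chains we find for $k=2,3,\dots$ balls $B(x_k,r_k)$, $0<r_k\leq1$, and
\begin{equation}\label{chains}
(r_k/k)\text{-chains }Z_k\subset B(x_k,r_k)\text{ with }d(Z_k)\geq r_k/2.
\end{equation}
A Hausdorff limit of $t$-chains with $t\to0$ is connected. Applying this to the images of the $Z_k$ under the maps in (Q2), we see that a totally disconnected space satisfying (Q2) is uniformly disconnected.

In a uniformly disconnected space, the infimum of those $t$ for which $x$ and $y$ are joined by a $t$-chain is an ultrametric, bilipschitz equivalent to the given metric; compare \cite[Proposition 15.7]{DS}. In an ultrametric space every point of a ball is a center, a ball of radius $r$ has diameter at most $r$, and points in different balls of radius $r$ are more than $r$ apart. Also, for $b\geq1$, the ultrametric inequality shows that
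\begin{equation}\label{ultra}
\begin{gathered}
\text{if }\max\{|y-z|,|y'-z'|\}\leq b\min\{|y-y'|,|z-z'|\},\\
\text{then }|z-z'|/b\leq|y-y'|\leq b|z-z'|.
\end{gathered}
\end{equation}

Self-conformal sets are defined as in \cite{LM}, except that no separation is assumed. Thus $f_1,\dots,f_N$ are injective conformal contractions of class $C^{1+\gamma}$ of a domain $V\subset\R^n$ into itself, with $\|Df_i\|$ bounded away from $0$ and $1$, and $E\subset V$ is the compact set with $E=\bigcup_if_i(E)$. We exclude the case of a single point and normalize $d(E)=1$. For a word $w=i_1\dots i_k$, possibly empty, put $f_w=f_{i_1}\circ\dots\circ f_{i_k}$, $E_w=f_w(E)$ and $d_w=d(E_w)$.

We need the standard distortion estimates, which come from the chain rule and use no separation; compare \cite[Section 2]{MU} and \cite[Section 6]{AKT}. There are $C\geq1$, $0<c<1$ and $\delta_0>0$ such that for all words $u,w$,
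\begin{equation}\label{holder}
\|Df_w(y)-Df_w(z)\|\leq C\|Df_w(z)\|\,|y-z|^\gamma
\end{equation}
whenever $y$ and $z$ lie in a Euclidean ball of radius $\delta_0$ centered in $E$, and
\begin{equation}\label{dist}
\begin{gathered}
d_w/C\leq\|Df_w(x)\|\leq Cd_w\ \text{ for }x\in E,\\
f_w|E\text{ is a }(C,d_w)\text{-map},\qquad d_ud_w/C\leq d_{uw}\leq Cd_ud_w.
\end{gathered}
\end{equation}
Further, for all $x\in E$ and $0<r\leq1$,
\begin{equation}\label{stop}
\text{there is a word $w$ with $x\in E_w$ and }cr\leq d_w\leq r.
\end{equation}
In particular, every self-conformal set satisfies (Q1).

\section{Weak separation condition}

We say that $E$ satisfies the \emph{weak separation condition} if for each $\theta>0$ the number of distinct maps $f_w|E$ with $E_w\subset B(x,r)$ and $d_w\geq\theta r$ is bounded independently of $x\in E$ and $r>0$. By \eqref{dist} this is equivalent to the definition in \cite[Section 3]{AKT}. It follows from the open set condition, see \cite[Section 4]{AKT}.

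The first lemma uses the maximality argument of Schief \cite{S}, which was adapted to conformal maps in \cite{PRSS} and \cite{LRY}.

\begin{lemma}\label{good}
A self-conformal set satisfying the weak separation condition satisfies \textup{(Q2$'$)}.
\end{lemma}

\begin{proof}
Call $v$ a neighbor of $w$ if $cd_w\leq d_v\leq d_w$ and $\operatorname{dist}(E_v,E_w)\leq d_w$. Let
$$\mathcal N(w)=\{f_{uv}|E:\ w=uw'\text{ and $v$ is a neighbor of }w'\}.$$
For such $u$ and $v$, \eqref{dist} gives $d(E_{uv}\cup E_w)\leq3C^2d_w$ and $d_{uv}\geq cd_w/C^2$. Hence the cardinality of $\mathcal N(w)$ is bounded, and it is largest for some word $w_0$. For any word $u$, composition with $f_u$ maps $\mathcal N(w_0)$ injectively into $\mathcal N(uw_0)$, and therefore onto it. Consequently $E_v\subset E_u$ for every neighbor $v$ of $uw_0$. Fixing $x_0\in E_{w_0}$, we get from \eqref{stop} that
$$B(f_u(x_0),d_{uw_0})\subset E_u\quad\text{for all }u.$$
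Given $x$ and $r$, choose $u$ with $x\in E_u$ and $cr\leq d_u\leq r$. With $\kappa=cd_{w_0}/C$ we have $B(f_u(x_0),\kappa r)\subset E_u\subset B(x,r)$, and $f_u^{-1}$ is the required map.
\end{proof}

The next lemma is a metric version of the blow-up argument of \cite{LM}.

\begin{lemma}\label{blow}
Let $X$ and $Y$ satisfy \textup{(Q1)} and have Hausdorff dimension $s$, and let $Y$ satisfy \textup{(Q2$'$)}. If a set $X'\subset X$ with $\Hs(X')>0$ embeds into $Y$, then so does $X$.
\end{lemma}

\begin{proof}
The embedding $h:X'\to Y$ extends to the closure, so we may take $X'$ compact. Let $L$ serve for $h$ and for all the conditions. As $h$ and $h^{-1}$ preserve null sets, there is a density point $x$ of $X'$ such that $h(x)$ is a density point of $h(X')$.

For small $r$ take a ball $B(y_r,\kappa r)\subset B(h(x),r)$ and an $(L,1/r)$-map $\psi_r$ of it into $Y$. By \eqref{reg} and density, $B(y_r,\kappa r/2)$ contains a point $h(x_r)$. Then $|x_r-x|\leq Lr$. So the ball $B_r=B(x_r,\kappa r/(2L))$ lies in $B(x,2Lr)$, and $h(X'\cap B_r)\subset B(y_r,\kappa r)$. Let $\varphi_r:X\to B_r$ be given by (Q1). The maps
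$$h_r=\psi_r\circ h\circ\varphi_r:\varphi_r^{-1}(X')\to Y$$
are $(L^3,\kappa/(2L))$-maps. For any fixed ball $U\subset X$, the measure of $\varphi_r(U)$ is at least a positive constant times $r^s$, whereas $\Hs(B_r\setminus X')=o(r^s)$. Thus $U$ meets the domain of $h_r$ for all small $r$.

Along some sequence $r\to0$ the graphs of $h_r$ converge in the Hausdorff metric to a compact subset of $X\times Y$. This set projects onto $X$ and its points satisfy the same bilipschitz inequalities. It is therefore the graph of an embedding.
\end{proof}

\begin{thm}\label{into}
Let $E$ and $F$ be self-conformal sets of Hausdorff dimension $s$, and let $F$ satisfy the weak separation condition. If a subset of $E$ of positive $\Hs$ measure embeds into $F$, then $E$ embeds into $F$.
\end{thm}

\begin{proof}
Combine Lemmas \ref{good} and \ref{blow}.
\end{proof}

\begin{rem}
Some hypothesis on $F$ is necessary. By \cite{CJPPS} there is a self-similar set $F\subset\R^2$ with positive area and empty interior. A square $E$ containing $F$ does not embed into $F$, by invariance of domain.
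\end{rem}

\section{Quasi-self-similarity}

Until the end of the proof of Theorem \ref{sb}, $X$ and $Y$ are totally disconnected quasi-self-similar spaces, each of which embeds into the other. A subset $S$ of either space is \emph{$\eta$-isolated} if $d(S)>0$ and $B(x,\eta d(S))\subset S$ for all $x\in S$. Such a set is open and compact. Conversely, every non-empty open and compact subset is $\eta$-isolated for some $\eta>0$.

A bilipschitz change of metric alters $\eta$ only by a constant factor, so we may and do assume that $X$ and $Y$ are ultrametric. Balls are then $1$-isolated. There are constants $L\geq1$ and $0<a\leq1$ such that the following hold for balls of radius at most $1$.
\begin{itemize}
\item[(A)] Any ball of radius $r$ in one space has an $(L,t/r)$-map into any ball of radius $t$ in the other.
\item[(B)] Any ball of radius $r$ contains three points at mutual distances at least $ar$.
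\item[(C)] For each $0<\lambda<1$ the number of balls of radius $\lambda r$ in a ball of radius $r$ is bounded.
\end{itemize}
For (A), compose the maps from (Q2), the embedding and (Q1). Property (B) follows from (Q1), and (C) from (Q2) and compactness.

The important point in the next lemma is that no constant is lost in the first inequality of (b).

\begin{lemma}\label{step}
Let $0<\eta\leq L^{-2}$. There is $M\geq1$ with the following property. If $S\subset X$ and $T\subset Y$ are $\eta$-isolated and $\rho=d(T)/d(S)$, then there are partitions
$$S=S_*\cup\bigcup_{j\in J}S_j,\qquad T=T_*\cup\bigcup_{j\in J}T_j,$$
with $J$ possibly empty, and a bijection $h_*:S_*\to T_*$ such that
\begin{itemize}
\item[(a)] $S_j$ and $T_j$ are $\eta$-isolated, $d(S_j)\leq d(S)/2$ and $d(T_j)\leq d(T)/2$;
\item[(b)] $\rho\leq d(T_j)/d(S_j)\leq M\rho$;
\item[(c)] if $(x,y)$ and $(x',y')$ belong to
$$\Gamma=\operatorname{graph}(h_*)\cup\bigcup_{j\in J}S_j\times T_j,$$
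but not to the same box $S_j\times T_j$, then
$$\rho|x-x'|/M\leq|y-y'|\leq M\rho|x-x'|.$$
\end{itemize}
The same holds with $X$ and $Y$ interchanged.
\end{lemma}

\begin{proof}
Put $\lambda=a\eta^2/(2L)$, let $D$ be the bound in (C) for this $\lambda$, and fix $m\geq1$ with $2^m\geq D$. The set $S$ lies in a ball of radius $d(S)$, and $T$ contains a ball of radius $\eta d(T)$. So by (A) there is an $(L,\eta\rho)$-map $h:S\to T$.

Let $r_k=\lambda^kd(T)$. The \emph{cells} of level $k\geq1$ are the balls of radius $r_k$ centered in $T$. They partition $T$, because $\lambda\leq\eta$. The only cell of level $0$ is $T$. The cells form a tree in which each cell has at most $D$ children.

Call a cell \emph{occupied} if it meets $h(S)$. An occupied cell $Q$ of level $k$ has at least three occupied children. Indeed, let $h(x)\in Q$. The ball $B(x,\eta\lambda^kd(S))$ lies in $S$, and $h$ maps it into $Q$ because $L\eta^2\leq1$. By (B) its image contains three points at mutual distances at least $a\eta^2r_k/L=2r_{k+1}$. In every occupied cell we single out three occupied children, and call two of them \emph{protected} and the third \emph{spare}.

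Level by level we now declare certain occupied cells to be \emph{live} and certain other cells to be \emph{gaps}. To each gap $G$ we attach a spare cell $\sigma(G)$ whose level exceeds that of $G$ by $m$. The cell $T$ is live. Suppose that the levels up to $k$ have been treated, and let $Q$ be a live cell of level $k$. A child of $Q$ is a gap if it is unoccupied, or if it equals $\sigma(G)$ for a gap $G$ of level at most $k$. The other children of $Q$ are live. There are $2^m\geq D$ cells of level $k+m$ which are reached from $Q$ through protected children only. Assign different ones to the different gaps among the children of $Q$, and let $\sigma(G)$ be the spare child of the cell assigned to $G$.

Since all values of $\sigma$ are spare, a protected child of a live cell is live. Hence the parent of $\sigma(G)$ is live, and $\sigma(G)$ is an occupied gap. By definition every occupied gap arises in this way. Also, $\sigma(G)$ determines the parent of $G$, which is its ancestor $m+1$ levels up, and then it determines $G$. Thus
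\begin{equation}\label{bij}
\sigma\text{ is a bijection from the gaps onto the occupied gaps.}
\end{equation}

The gaps are pairwise disjoint, since all their proper ancestors are live. Let $T_*$ be the complement in $T$ of their union. A point of $T_*$ lies in live cells of all levels, so it belongs to the compact set $h(S)$. Let $J$ be the set of gaps, and put
$$S_*=h^{-1}(T_*),\quad h_*=h|S_*,\quad S_G=h^{-1}(\sigma(G)),\quad T_G=G\quad(G\in J).$$
By \eqref{bij} these sets partition $S$ and $T$.

Let $G$ be a gap of level $k$, and put $t=r_{k+m}/(L\eta\rho)$. Then $t\leq\eta d(S)$. So for $x\in S_G$ the ball $B(x,t)$ lies in $S$, and $h$ maps it into $B(h(x),r_{k+m})=\sigma(G)$. Hence
$$B(x,t)\subset S_G\quad\text{and}\quad at\leq d(S_G)\leq Lr_{k+m}/(\eta\rho)=L^2t.$$
As $\eta\leq L^{-2}$, the set $S_G$ is $\eta$-isolated, and so is the ball $G$. From $ar_k\leq d(G)\leq r_k$ and the choice of $\lambda$ we obtain
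$$\rho\leq\frac{a\eta}{L\lambda^m}\,\rho\leq\frac{d(G)}{d(S_G)}\leq\frac{L\eta}{a\lambda^m}\,\rho.$$
Finally $d(G)\leq d(T)/2$, and therefore $d(S_G)\leq d(G)/\rho\leq d(S)/2$. This proves (a) and (b), with $M=L\lambda^{-m-1}/\eta$.

For (c), put $z=h(x)$ and $z'=h(x')$. If $x\in S_*$, then $y=z$. Otherwise $(x,y)\in S_G\times G$ for a gap $G$ of some level $k$. Then $y\in G$ and $z\in\sigma(G)$ both lie in the parent of $G$, whereas $y'\notin G$ and $z'\notin\sigma(G)$. So $|y-z|\leq r_{k-1}$, while $|y-y'|$ and $|z-z'|$ exceed $r_{k+m}$. In either case
$$|y-z|\leq\lambda^{-m-1}\min\{|y-y'|,|z-z'|\},$$
and the same bound holds for $|y'-z'|$. Since $h$ is an $(L,\eta\rho)$-map, (c) follows from \eqref{ultra}. The hypotheses on $X$ and $Y$ are symmetric, which gives the last assertion.
\end{proof}

\begin{thm}\label{sb}
Let $X$ and $Y$ be totally disconnected quasi-self-similar spaces, each of which embeds into the other. Then they are Lipschitz equivalent. More precisely, for every $\eta>0$ there is $M_\eta$ such that for all $\eta$-isolated sets $S\subset X$ and $T\subset Y$ there is an $(M_\eta,d(T)/d(S))$-map of $S$ onto $T$.
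\end{thm}

\begin{proof}
We may assume that $\eta\leq L^{-2}$. Let $M$ be as in Lemma \ref{step} and let $\rho=d(T)/d(S)$. By the ratio of a box $S'\times T'$ we mean $d(T')/d(S')$.

We define sets $\Gamma_0\supset\Gamma_1\supset\dots$, each consisting of a graph and of boxes with $\eta$-isolated sides. Let $\Gamma_0$ be the single box $S\times T$. To obtain $\Gamma_{k+1}$, replace each box of $\Gamma_k$ by a set $\Gamma$ from Lemma \ref{step}, as follows. If the box has ratio $\rho'\leq\rho$, use the lemma as stated; the new boxes then have ratios in $[\rho',M\rho']$. If $\rho'>\rho$, use it with $X$ and $Y$ interchanged; the new boxes then have ratios in $[\rho'/M,\rho']$. By induction all ratios lie in $[\rho/M,M\rho]$.

For each $x\in S$ the sets $\{y:(x,y)\in\Gamma_k\}$ are non-empty, compact and decreasing, and by (a) they have diameter at most $2^{-k}$. The same is true of the sets $\{x:(x,y)\in\Gamma_k\}$ for each $y\in T$. Hence $\bigcap_k\Gamma_k$ is the graph of a bijection $S\to T$. For two distinct points of this graph there is a last $k$ for which they lie in a common box of $\Gamma_k$. Applying (c) to that box shows that the bijection is an $(M^2,\rho)$-map.
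\end{proof}

\begin{thm}\label{lusin}
Let $X$ and $Y$ be quasi-self-similar spaces of Hausdorff dimension $s$, one of which is totally disconnected. Let $h:X'\to Y$ be bilipschitz, where $X'\subset X$ and $\Hs(X')>0$. Then for every $\varepsilon>0$ there is a bilipschitz map $H$ of $X$ onto $Y$ such that
$$\Hs(\{x\in X':H(x)\neq h(x)\})<\varepsilon.$$
\end{thm}

\begin{proof}
By Lemma \ref{blow}, applied to $h$ and to $h^{-1}$, each space embeds into the other. So both are totally disconnected and Theorem \ref{sb} applies. We may assume that the spaces are ultrametric, that $X'$ is compact, and that $h$ is a $(K,1)$-map with $K\geq1$.

In this proof a cell of level $k\geq0$ is a ball $P\subset X$ of radius $2^{-k}$ which meets $X'$. Its children are the cells of level $k+1$ contained in it. Put
$$P^*=\bigcup_{x\in P\cap X'}B(h(x),2^{-k}/K).$$
Then $d(P^*)\leq K2^{-k}$, so $P^*$ is $K^{-2}$-isolated. By (B) both $d(P)$ and $d(P^*)$ are comparable to $2^{-k}$. Different cells of the same level have disjoint sets $P^*$, and $Q^*\subset P^*$ if $Q$ is a child of $P$.

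Call $P$ \emph{defective} if at least one of the sets
$$P\setminus\bigcup_QQ,\qquad P^*\setminus\bigcup_QQ^*$$
is non-empty, where $Q$ runs through the children of $P$. That set then contains a ball of radius $2^{-k-1}/K$, so by \eqref{reg} its measure is at least a constant times $\Hs(P)$. As $P$ runs through the cells of all levels, the sets of the first kind are pairwise disjoint, and so are those of the second kind. Since $X$ and $Y$ have finite measure,
$$\sum_{P\text{ defective}}\Hs(P)<\infty.$$
Choose $k_0$ so that the defective cells of levels at least $k_0$ have total measure less than $\varepsilon/2$, and each cell of level $k_0$ has measure less than $\varepsilon/2$.

Discard one cell of level $k_0$. Let $U$ be the union of the remaining cells $P$ of that level, and $U^*$ the union of the corresponding sets $P^*$. Among these cells and their descendants, let $\mathcal P$ be the family of defective cells with no defective proper ancestor of level at least $k_0$. Put $A=U\setminus\bigcup_{P\in\mathcal P}P$. A point of $A$ lies in non-defective cells of all levels $k\geq k_0$, and hence in $X'$. Likewise a point of $U^*\setminus\bigcup_{P\in\mathcal P}P^*$ lies in $P_k^*$ for a nested sequence of non-defective cells $P_k$, $k\geq k_0$. It is then the image under $h$ of the common point of the $P_k$, which belongs to $A$. We thus have partitions
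$$U=A\cup\bigcup_{P\in\mathcal P}P,\qquad U^*=h(A)\cup\bigcup_{P\in\mathcal P}P^*,$$
and $\Hs(X'\setminus A)<\varepsilon$.

Let $H=h$ on $A$. On each $P\in\mathcal P$ let $H$ be a map onto $P^*$ given by Theorem \ref{sb}; these maps are uniformly bilipschitz. It remains to compare two points $x_1,x_2\in U$ which are not in the same member of $\mathcal P$. Put $\bar x_i=x_i$ if $x_i\in A$, and pick $\bar x_i\in P\cap X'$ if $x_i\in P\in\mathcal P$. Then $|x_1-x_2|=|\bar x_1-\bar x_2|$. Write $y_i=H(x_i)$ and $z_i=h(\bar x_i)$. If $x_1\in P\in\mathcal P$ and $P$ has level $k$, then $y_1,z_1\in P^*$ and $y_2,z_2\notin P^*$, whence
$$|y_1-z_1|\leq K2^{-k}\leq K^2\min\{|y_1-y_2|,|z_1-z_2|\}.$$
If $x_1\in A$, then $y_1=z_1$. The same applies to $x_2$. By \eqref{ultra}, $|y_1-y_2|$ is comparable to $|z_1-z_2|$, and so to $|x_1-x_2|$. Thus $H:U\to U^*$ is a bilipschitz bijection.

Finally, $X\setminus U$ and $Y\setminus U^*$ are open and compact, and they are non-empty because one cell was discarded. Theorem \ref{sb} gives a bilipschitz bijection between them, which completes the definition of $H$.
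\end{proof}

\begin{rem}
These theorems apply, for example, to finite products of strongly separated self-conformal sets, and to attractors of strongly connected graph-directed conformal systems with strong separation. Total disconnectedness is needed, as $[0,1]$ and $[0,1]\cup[2,3]$ show. Neither (Q1) nor (Q2) can be omitted from Theorem \ref{lusin}, even for only one of the spaces.

For (Q1), take inequivalent strongly separated self-similar sets $Y$ and $Z$ of the same dimension, see \cite{FM}. Their disjoint union $X$ satisfies (Q2) and contains $Y$. It is not equivalent to $Y$, since by Theorem \ref{lusin} the set $Z$ does not embed into $Y$.

For (Q2), let $Y=\{1,2,3\}^{\mathbb N}$, with distance $3^{-k}$ between sequences whose longest common initial segment has length $k$. Let $X\subset Y$ consist of the sequences in which no initial segment contains more $1$'s than other symbols. Then $uX\subset X$ for every initial segment $u$ of a point of $X$, so $X$ satisfies (Q1). It has empty interior in $Y$. Also $\mathcal H^1(X)>0$, since a random walk with positive drift stays non-negative with positive probability.

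But every embedding $h:Y\to Y$ has an image with interior points, so $X$ and $Y$ are not equivalent. Indeed, let $h$ be a $(3^l,1)$-map. For a ball $P$ of radius $3^{-k}$, let $\nu(P)$ be the number of balls of radius $3^{-k-l}$ meeting $h(P)$. The three children $P_i$ of $P$ satisfy $\sum_i\nu(P_i)\leq3\nu(P)$. If $\nu(P)$ is minimal, equality holds for $P$ and all its descendants, and $h(P)$ is then a union of $\nu(P)$ balls.
\end{rem}

\section{Uniform disconnectedness}

To apply Theorem \ref{lusin} to self-conformal sets with overlaps we must verify (Q2). The first step is the following lemma. The limiting argument for its ``if'' part follows \cite{XX1}. The idea of building chains from nearly coinciding maps comes from \cite{FHOR}, for self-similar sets, and from \cite{AKT}, for self-conformal subsets of the line.

\begin{lemma}\label{ud}
A self-conformal set $E\subset\R^n$ is uniformly disconnected if and only if it is totally disconnected and satisfies the weak separation condition.
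\end{lemma}

\begin{proof}
Assume the weak separation condition. By \eqref{stop} there is $N_0$ such that, for $0<r\leq1$,
\begin{equation}\label{cover}
\text{each $B(x,r)$ is covered by $N_0$ sets $E_w$ with }cr\leq d_w\leq r,
\end{equation}
all of them meeting the ball. Suppose that $E$ is not uniformly disconnected. Take $Z_k\subset B(x_k,r_k)$ as in \eqref{chains}, and cover these balls as in \eqref{cover}. Along a subsequence the $N_0$ maps $(f_w-x_k)/r_k$ converge uniformly on $E$ to embeddings. Along a further subsequence the sets $(Z_k-x_k)/r_k$ converge to a non-degenerate continuum, which lies in the union of the images of these embeddings. A finite union of totally disconnected compact sets is totally disconnected, so $E$ is not totally disconnected. This proves the ``if'' part.

Now let $E$ be uniformly disconnected, hence totally disconnected, and suppose that the weak separation condition fails. We claim that for every $\eta>0$ there are words $u,v$ such that $g=(f_v-f_u)/d_u$ satisfies
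\begin{equation}\label{near}
0<\max_E|g|\leq\eta,\qquad|g(x)-g(y)|\leq\eta|x-y|\ \text{ for }x,y\in E.
\end{equation}
For some $\theta>0$ there are balls $B(x,r)$ admitting arbitrarily many distinct maps $f_w|E$ with $E_w\subset B(x,r)$ and $d_w\geq\theta r$. Let $W$ be the closed Euclidean $\delta_0/2$-neighborhood of $E$. By \eqref{holder} and \eqref{dist}, all the maps $(f_w-x)/r$ so obtained, and their derivatives, are uniformly bounded and equicontinuous on $W$. By the Arzel\`a--Ascoli theorem and the pigeonhole principle, we can choose $u,v$ belonging to the same ball, with $f_u|E\neq f_v|E$, so that $|g|$ and $\|Dg\|$ are as small as we like on $W$. This gives \eqref{near}: use the bound on $Dg$ if $|x-y|\leq\delta_0/2$, and the bound on $g$ otherwise.

Let
$$\Lambda=\limsup_{t\to0}\ \sup\{|x-y|/t:\ x,y\text{ are joined by a $t$-chain in }E\}<\infty.$$
For a sequence of values $t\to0$ choose $t$-chains $Z$ in $E$ with endpoints $x,y$ such that $|x-y|/t\to\Lambda$. Note that $d(Z)=O(t)$. For each $t$ take $u,v$ as in \eqref{near} with $\eta=t^2$, and let $|g|$ attain its maximum $\delta\leq t^2$ on $E$ at the point $z$. For small $t$, \eqref{stop} provides a word $w$ with
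$$z\in E_w,\qquad C^2\delta/t\leq d_w\leq C^2\delta/(ct).$$
Put $\tau=t\|Df_{uw}(x)\|$ and $e=d_ug(z)$. By \eqref{dist} we have $td_ud_w/C^2\leq\tau\leq C^2td_ud_w$. Hence $\tau\to0$ and
$$\beta\tau\leq|e|\leq\tau,\quad\text{where }\beta=c/C^4.$$

By \eqref{holder}, $f_{uw}(Z)$ is a $(1+o(1))\tau$-chain from $p=f_{uw}(x)$ to $q=f_{uw}(y)$, and $|p-q|=(\Lambda+o(1))\tau$. The points $p'=f_{vw}(x)$ and $q'=f_{vw}(y)$ also lie in $E$. By \eqref{near},
$$|p'-p-e|=d_u|g(f_w(x))-g(z)|\leq t^2d_ud_w=o(\tau),$$
and similarly $|q'-q-e|=o(\tau)$. So $p'$ is joined to $q$, and $p$ to $q'$, by $(1+o(1))\tau$-chains in $E$. By the definition of $\Lambda$, both $|p'-q|$ and $|p-q'|$ are at most $(\Lambda+o(1))\tau$. On the other hand, the parallelogram law gives
$$|p'-q|^2+|p-q'|^2=2|p-q|^2+2|e|^2+o(\tau^2)\geq(2\Lambda^2+2\beta^2+o(1))\tau^2.$$
This contradiction completes the proof.
\end{proof}

The next proof embeds a thinner tree into a thicker one, as is done in \cite{MS} for sets of different dimensions.

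\begin{lemma}\label{qss}
Every uniformly disconnected self-conformal set $E$ is quasi-self-similar.
\end{lemma}

\begin{proof}
By Lemmas \ref{ud} and \ref{good}, $E$ satisfies (Q1) and (Q2$'$). By \eqref{cover}, each ball of radius $r\leq1$ is covered by $N_0$ images of $E$ under $Lr$-Lipschitz maps. These properties persist, with other constants, when we pass to an equivalent ultrametric, as we now do. We have to prove (Q2).

Let $\nu(\delta)$ be the number of balls of radius $\delta$ in $E$. For a ball $P$ of radius $r\leq1$ and $0<\delta\leq1$, let $\nu(P,\delta)$ be the number of balls of radius $\delta r$ in $P$. Condition (Q1) and the covering property give
$$\nu(L\delta)\leq\nu(P,\delta)\leq N_0\,\nu(\delta/L).$$
In particular $\nu(P,\delta)$ is bounded for each fixed $\delta$. Using this for $\delta=L^{-2}$, we see that $\nu(\delta/L)/\nu(L\delta)$ is bounded independently of $\delta$. Hence there is $C_0$ such that
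\begin{equation}\label{homog}
\nu(P,\delta)\leq C_0\,\nu(Q,\delta)\quad\text{for all such balls $P,Q$ and all }0<\delta\leq1.
\end{equation}

By the children of a ball of radius $r$ we now mean the balls of radius $\kappa r$ in it. Their number is at most some $D$. Using (Q2$'$), \emph{mark} one child which has an $(L,1/r)$-map into $E$. By \eqref{homog}, in each generation at least the fraction $\theta=1/(C_0D)$ of the descendants of a ball lie in its marked child. Fix $k$ with $C_0(1-\theta)^k<1$, put $\lambda=\kappa^k$, and call the descendants of $P$ in the $k$th generation its \emph{successors}. A successor $Q$ of $P$ is \emph{free} if none of the $k$ steps from $P$ to $Q$ leads to a marked child. There are at most $(1-\theta)^k\nu(P,\lambda)$ free successors. By \eqref{homog}, this is strictly less than the number of all successors of any ball.

Fix a ball $P_0$ of radius $r\leq1$. Let $\mathcal F_0=\{P_0\}$, and let $\mathcal F_{j+1}$ consist of the free successors of the members of $\mathcal F_j$. To each $P\in\mathcal F_j$ we assign a ball $\hat P$ of radius $\lambda^j$, starting with $\hat P_0=E$. Given $\hat P$, assign distinct successors of $\hat P$ to the free successors of $P$. At least one successor of $\hat P$ remains unused. By (Q1), and since $E$ is infinite, it contains $D^k$ distinct balls of radius $b\lambda^j$, where $0<b\leq\lambda$ is a constant independent of $P_0$, $j$ and $P$.

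Each non-free successor $R$ of $P$ lies in the marked child of a ball of radius between $\lambda^{j+1}r$ and $\lambda^jr$. So it has an $(L/\lambda,1/(\lambda^jr))$-map into $E$. There are at most $D^k$ such successors. Using (Q1), define $\varphi$ on them as $(L^2/\lambda,b/r)$-maps into different ones of the $D^k$ balls just found. A point of $P_0$ which lies in no such $R$, for any $j$, is the intersection of a nested sequence $P_j\in\mathcal F_j$. Let $\varphi$ send it to the common point of the balls $\hat P_j$. Then $\varphi(P)\subset\hat P$ for all $P\in\bigcup_j\mathcal F_j$.

For distinct $x,y\in P_0$ take the largest $j$ such that some $P\in\mathcal F_j$ contains both. Either they lie in the same non-free successor of $P$, where $\varphi$ is an $(L^2/\lambda,b/r)$-map, or they lie in different successors. In the latter case
$$\lambda^{j+1}r<|x-y|\leq\lambda^jr,\qquad b\lambda^j<|\varphi(x)-\varphi(y)|\leq\lambda^j.$$
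So $\varphi:P_0\to E$ is an $(L',1/r)$-map with $L'$ independent of $P_0$.
\end{proof}

\begin{thm}\label{main}
Let $E\subset\R^n$ and $F\subset\R^p$ be self-conformal sets of Hausdorff dimension $s$. Let $h:E'\to F$ be bilipschitz, where $E'\subset E$ and $\Hs(E')>0$. Suppose that at least one of the following holds:
\begin{itemize}
\item[(i)] $s<1$;
\item[(ii)] one of $E$ and $F$ is totally disconnected and satisfies the weak separation condition;
\item[(iii)] one of $E$ and $F$ is uniformly disconnected.
\end{itemize}
Then for every $\varepsilon>0$ there is a bilipschitz map $H$ of $E$ onto $F$ such that $\Hs(\{x\in E':H(x)\neq h(x)\})<\varepsilon$.
\end{thm}

\begin{proof}
By Lemma \ref{ud}, (ii) and (iii) are equivalent. We check that (i) implies (iii). By \cite[Theorem 2.1]{AKT}, in a compact subset of $\R^n$ of dimension $s$ satisfying (Q1) the ratio $\Hs(B(x,r))/r^s$ is bounded above. In $E$ it is also bounded away from zero for $r\leq1$, by \eqref{reg}. So a set of points at mutual distances at least $r/k$ in a ball of radius $r$ has $O(k^s)$ elements. A chain as in \eqref{chains} contains such a set with at least $k/4$ elements. Hence $E$ is uniformly disconnected if $s<1$.

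Assume (iii). By Lemma \ref{ud} and Theorem \ref{into}, applied to $h$ or to $h^{-1}$, the other set embeds into the uniformly disconnected one. So both are uniformly disconnected. By Lemma \ref{qss} both are quasi-self-similar, and Theorem \ref{lusin} gives $H$.
\end{proof}

\begin{rem}
Strong separation implies (iii), so the restriction to two maps in \cite[Theorem 4.2]{LM} is unnecessary. It is also asked in \cite[Remark 4.4]{LM} when a finite union of sets $E_w$ is Lipschitz equivalent to $E$. This is always so for uniformly disconnected $E$, even if the sets overlap. Indeed, such a union lies in $E$ and each of its balls contains a copy of $E$ of comparable size. It is therefore quasi-self-similar by Lemma \ref{qss}, and Theorem \ref{sb} applies.

The bound in (i) is sharp, and total disconnectedness cannot be dropped from (ii). Both facts follow from Keleti's example in \cite[Remark 3.4]{LM}, in which $s=1$ and the open set condition holds. We do not know whether the weak separation condition can be dropped from (ii). A self-conformal subset of the line with positive length and empty interior, paired with an interval containing it, would show that it cannot.
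\end{rem}

\begin{thebibliography}{CJPPS}

\bibitem[AKT]{AKT}
\textsc{J. Angelevska}, \textsc{A. K\"aenm\"aki} and \textsc{S. Troscheit}: Self-conformal sets with positive Hausdorff measure, \emph{Bull. London Math. Soc.} \textbf{52} (2020), 200--223.

\bibitem[CP]{CP}
\textsc{D. Cooper} and \textsc{T. Pignataro}: On the shape of Cantor sets, \emph{J. Differential Geom.} \textbf{28} (1988), 203--221.

\bibitem[CJPPS]{CJPPS}
\textsc{M. Cs\"ornyei}, \textsc{T. Jordan}, \textsc{M. Pollicott}, \textsc{D. Preiss} and \textsc{B. Solomyak}: Positive-measure self-similar sets without interior, \emph{Ergodic Theory Dynam. Systems} \textbf{26} (2006), 755--758.

\bibitem[DS]{DS}
\textsc{G. David} and \textsc{S. Semmes}: \emph{Fractured Fractals and Broken Dreams}, Oxford University Press, 1997.

\bibitem[DWXX]{DWXX}
\textsc{J. Deng}, \textsc{Z.-Y. Wen}, \textsc{Y. Xiong} and \textsc{L.-F. Xi}: Bilipschitz embedding of self-similar sets, \emph{J. Anal. Math.} \textbf{114} (2011), 63--97.

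\bibitem[Fa]{Fa}
\textsc{K.J. Falconer}: Dimensions and measures of quasi self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{106} (1989), 543--554.

\bibitem[FM]{FM}
\textsc{K.J. Falconer} and \textsc{D.T. Marsh}: On the Lipschitz equivalence of Cantor sets, \emph{Mathematika} \textbf{39} (1992), 223--233.

\bibitem[Fe]{Fe}
\textsc{H. Federer}: \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[FHOR]{FHOR}
\textsc{J.M. Fraser}, \textsc{A.M. Henderson}, \textsc{E.J. Olson} and \textsc{J.C. Robinson}: On the Assouad dimension of self-similar sets with overlaps, \emph{Adv. Math.} \textbf{273} (2015), 188--214.

\bibitem[G]{G}
\textsc{A. G\'asp\'ar}: Lipschitz surjections between self-similar sets, arXiv:2608.16471.

\bibitem[LRY]{LRY}
\textsc{K.-S. Lau}, \textsc{H. Rao} and \textsc{Y.-L. Ye}: Corrigendum: Iterated function system and Ruelle operator, \emph{J. Math. Anal. Appl.} \textbf{262} (2001), 446--451.

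\bibitem[LM]{LM}
\textsc{M. Llorente} and \textsc{P. Mattila}: Lipschitz equivalence of subsets of self-conformal sets, \emph{Nonlinearity} \textbf{23} (2010), 875--882; numbering as in arXiv:0909.1928.

\bibitem[MS]{MS}
\textsc{P. Mattila} and \textsc{P. Saaranen}: Ahlfors-David regular sets and bilipschitz maps, \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{34} (2009), 487--502.

\bibitem[MU]{MU}
\textsc{R.D. Mauldin} and \textsc{M. Urba\'nski}: Dimensions and measures in infinite iterated function systems, \emph{Proc. London Math. Soc. (3)} \textbf{73} (1996), 105--154.

\bibitem[Mc]{Mc}
\textsc{J. McLaughlin}: A note on Hausdorff measures of quasi-self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{100} (1987), 183--186.

\bibitem[PRSS]{PRSS}
\textsc{Y. Peres}, \textsc{M. Rams}, \textsc{K. Simon} and \textsc{B. Solomyak}: Equivalence of positive Hausdorff measure and the open set condition for self-conformal sets, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 2689--2699.

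\bibitem[RX]{RX}
\textsc{H.-J. Ruan} and \textsc{J.-C. Xiao}: From Lipschitz embedding to Lipschitz equivalence between dust-like self-similar sets, arXiv:2508.07670.

\bibitem[S]{S}
\textsc{A. Schief}: Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 111--115.

\bibitem[XX1]{XX1}
\textsc{L.-F. Xi} and \textsc{Y. Xiong}: Self-similar sets with initial cubic patterns, \emph{C. R. Math. Acad. Sci. Paris} \textbf{348} (2010), 15--20.

\bibitem[XX2]{XX2}
\textsc{L.-F. Xi} and \textsc{Y. Xiong}: Lipschitz equivalence class, ideal class and the Gauss class number problem, arXiv:1304.0103.

\end{thebibliography}
\end{document}
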